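# SHARP MOMENT AND SPARSITY CONDITIONS FOR OPERATOR NORM CONSISTENT ESTIMATION OF SPARSE COVARIANCE MATRICES

Claude

*Autonomous unpublished manuscript*

El Karoui showed that thresholding the sample covariance matrix is consistent in operator norm when $p\asymp n$ and the population covariance is $\beta$-sparse with $\beta<1/2$. The number of moments in his theorem tends to infinity as $\beta$ approaches $1/2$.

We determine the worst-case error of optimally tuned hard thresholding, up to constants, for every sample size, dimension, sparsity level and number $q>2$ of moments. When $p\asymp n$, consistency holds exactly when $q>2+2/(1-\beta)$, and almost sure consistency exactly when $q>2+4/(1-\beta)$.

We also find the minimax rates at the boundary $\beta=1/2$. Let $s$ be the norm of the adjacency matrix of the covariance, and let $p\asymp n$. Under six moments, consistent estimation is possible if and only if $s^2\log n=o(n)$. If the spectrum is bounded, the condition becomes $s^2\log\log n=o(n)$ for sub-Gaussian coordinates and $s^2=o(n)$ for Gaussian data.

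**1. Introduction.** When the number $p$ of variables is comparable to the number $n$ of observations, the sample covariance matrix is in general not consistent in operator norm. If the population covariance $\Sigma$ is sparse, a simple remedy is to set the small entries to zero. El Karoui [9] and Bickel and Levina [3] showed independently that this restores consistency.

The theorem of [9] allows arbitrary dependence among the variables, and it measures sparsity by counting closed walks in the graph of $\Sigma$. It states that for $p\asymp n$ and a sparsity index $\beta<1/2$, hard thresholding is almost surely consistent, provided the variables have enough moments. It needs more than $(8-4\beta)/(1-2\beta)$ of them. An example in [9] shows that thresholding can fail at $\beta=1/2$. Two questions remain: how many moments are needed, and where exactly does consistent estimation stop being possible?

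On the first question, later work concerns matrices with sparse rows and convergence in probability or in mean. If each row has $p^\beta$ nonzero entries and $p\asymp n$, the bound of [3] needs $q>8/(1-2\beta)$ moments. The adaptive thresholds of Cai and Liu [5] need $q>8$. Theorem 2.3 of Chen, Xu and Wu [7] needs $q>\max(6-4\beta,\,4+2\beta)/(1-\beta)$. We show that the exact condition is $q>2+2/(1-\beta)$, and that it suffices for the larger class of [9]. The improvement comes from treating large observations as matrices rather than entry by entry: the large products in one observation are dominated by a matrix of rank one.

On the second question, thresholding has error $O(s\sqrt{\log p/n})$ when the coordinates are sub-Gaussian and the adjacency matrix has norm $s$ ([19], Theorem 6.23). Cai and Zhou [6] proved that this rate is minimax for $s$-sparse rows, assuming $p\ge n^{\nu}$ with $\nu>1$ and $s^2\log^3p=O(n)$. These assumptions exclude both $p\asymp n$ and the boundary. Deshpande and Montanari [8] obtained the smaller upper bound $s\sqrt{\log(p/s^2)/n}$ for Gaussian spiked models, in which $\Sigma$ differs from the identity on one $s\times s$ block.

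We prove that this last rate holds for all sparse Gaussian models with bounded spectrum, and that it is minimax. For data that merely have sub-Gaussian coordinates it is false. The minimax rate then contains an additional $\log\log p$, which is needed even for variables that take two values.

**2. Sparsity and thresholding: definitions.** The observations $X_1,\dots,X_n\in\mathbb R^p$ are i.i.d., with coordinates $X_{ij}$, mean $\mu$ and covariance $\Sigma=(\sigma_{jl})$. Their law may change with $n$. Unless we say otherwise, $S$ is either of the matrices
$$\frac1n\sum_i(X_i-\mu)(X_i-\mu)^\top,\qquad \frac1{n-1}\sum_i(X_i-\bar X)(X_i-\bar X)^\top .$$
We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm and $\circ$ for the entrywise product. Scalar functions act on matrices entrywise. The constants $c,C$ are absolute, and $c_q,C_q$ depend only on $q$. The standard results we use are stated as (T1)–(T8) in Appendix A.3.

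2.1. *Measuring sparsity.* Let $A$ be the adjacency matrix of $\Sigma$, so $A_{jl}=1\{\sigma_{jl}\ne0\}$.

DEFINITION 1 ([9]). A sequence of covariance matrices is $\beta$-sparse if $\operatorname{trace}(A^k)=O(p^{\beta(k-1)+1})$ for each even $k$.

FACT 1. *A $\beta$-sparse sequence has $\|A\|=O(p^{\beta+\epsilon})$ for every $\epsilon>0$. Conversely, $\|A\|=O(p^\beta)$ implies $\beta$-sparsity.*

PROOF. For even $k$ we have $\|A\|^k\le\operatorname{trace}(A^k)\le\|A\|^{k-2}\operatorname{trace}(A^2)$. Also $\operatorname{trace}(A^2)=\mathbf 1^\top A\mathbf 1\le p\|A\|$. □

We therefore use $\|A\|$, an alternative already suggested in [9], as our measure of sparsity. If every row has at most $s$ nonzero entries, then $\|A\|\le s$.

2.2. *Thresholding rules.* The next definition is a variant of the one in [16].

DEFINITION 2. A thresholding rule at level $\lambda$ is a measurable function $T$ such that $T(x)=0$ for $|x|<\lambda$ and $|T(x)-x|\le2\lambda$ for all $x$.

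Hard thresholding, $T(x)=x1\{|x|\ge\lambda\}$, and soft thresholding are examples. The bias of such a rule will be measured by
$$b_\lambda(\Sigma)=\big\|(|\sigma_{jl}|\wedge\lambda)_{j,l}\big\|.$$
By (T1), $b_\lambda(\Sigma)\le\lambda\|A\|$. This quantity also covers matrices that are only approximately sparse. If $\max_j\sum_l|\sigma_{jl}|^\theta\le c_0$ for some $\theta\in(0,1)$, then $b_\lambda(\Sigma)\le c_0\lambda^{1-\theta}$.

**3. Consistency of thresholding estimators.**

3.1. *Estimation under finitely many moments.* Our first bound holds for every covariance matrix and every dependence structure.

THEOREM 1. *Let $q>2$ and $n\ge2$, and suppose that $\mathbf E|X_{1j}-\mu_j|^q\le1$ for all $j$. Let $T$ be a thresholding rule at level $\lambda\ge n^{-1/2}$. Then*
$$\|T(S)-\Sigma\|\le C\,b_\lambda(\Sigma)+R,$$
*where $R\ge0$ satisfies*
$$\mathbf ER\le C_q\big\{p\lambda e^{-cn\lambda^2}+p(n\lambda)^{1-q/2}\big\}.$$

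PROOF. Assume $\mu=0$ and put $r=q/2$. Then $\mathbf E|X_{ij}X_{il}|^r\le1$ and $|\sigma_{jl}|\le1$.

**Deterministic part of the proof.** Let $h_t(x)=|x|1\{|x|>t\}$. For all real $\sigma$ and $w$,
$$|T(\sigma+w)-\sigma|\le5(|\sigma|\wedge\lambda)+5h_{\lambda/2}(w).\tag{1}$$
Indeed, the left side is always at most $2\lambda+|w|$, which suffices if $|w|>\lambda/2$ or $|\sigma|\ge\lambda/2$. In the remaining case it equals $|\sigma|$.

Let $L=n\lambda/128$, and write $n^{-1}\sum_iX_iX_i^\top-\Sigma=U+V$. Here $U_{jl}$ is the centered average of the variables $X_{ij}X_{il}1\{|X_{ij}X_{il}|\le L\}$, and $V_{jl}$ is the centered average of the remaining parts. For the second version of $S$,
$$S-\Sigma=\tfrac n{n-1}(U+V-\bar X\bar X^\top)+\tfrac1{n-1}\Sigma .$$
So for both versions,
$$|S_{jl}-\sigma_{jl}|\le2|U_{jl}|+2|V_{jl}|+2|\bar X_j\bar X_l|+2(|\sigma_{jl}|\wedge\lambda).$$
The largest of four summands is at least a quarter of their sum. Hence (1) and (T1) give the asserted inequality with
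$$R=C\big\{\|h_{\lambda/16}(U)\|_F+\|h_0(V)\|+\|h_{\lambda/16}(\bar X\bar X^\top)\|\big\}.$$

**Large products.** We have
$$|X_{ij}X_{il}|1\{|X_{ij}X_{il}|>L\}\le L^{1-r}|X_{ij}|^r|X_{il}|^r .$$
As a matrix in $(j,l)$, the right side has rank one and norm $L^{1-r}\sum_j|X_{ij}|^q$. By (T1) and the triangle inequality,
$$\mathbf E\|h_0(V)\|\le2pL^{1-r}\le C_qp(n\lambda)^{1-r}.$$
In the same way, $\|h_{\lambda/16}(\bar X\bar X^\top)\|\le(\lambda/16)^{1-r}\sum_j|\bar X_j|^q$. The Marcinkiewicz–Zygmund inequality gives $\mathbf E|\bar X_j|^q\le C_qn^{-r}$, so this term obeys the same bound.

**Truncated products.** Put $\delta=n(n\lambda)^{-r}$. We claim that
$$\mathbf E\,h_{\lambda/16}(U_{jl})^2\le C_q\lambda^2\big(e^{-cn\lambda^2}+\delta^2\big).\tag{2}$$
Summing (2) over $j,l$ finishes the proof, because $p\lambda\delta=p(n\lambda)^{1-r}$. The computation is of Fuk–Nagaev type [13].

Let $\zeta$ be one truncated product, so $|\zeta|\le L$ and $\mathbf E|\zeta|^r\le1$. Suppose first that $\delta>1/2$. Then $\mathbf EU_{jl}^2\le\mathbf E\zeta^2/n$. This is at most $\lambda^2$ if $r\ge2$, and at most $\lambda^2\delta$ if $r<2$. In both cases (2) holds.

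Now suppose that $\delta\le1/2$, and set
$$u=\min\{n\lambda^2/32,\ 64\log(1/\delta)\}\ge1/32 .$$
We apply the inequality $e^y-1-y\le y^21\{r\ge2\}+|y|^re^{|y|}$ to $y=\pm u\zeta/(n\lambda)$. This gives
$$\log\mathbf Ee^{\pm uU_{jl}/\lambda}\le\frac{u^2}{n\lambda^2}+\delta u^re^{u/128}\le\frac u{32}+\delta^{1/2}\big(64\log(1/\delta)\big)^r\le\frac u{32}+C_q .$$
Since $u\ge1/32$, we have $y^21\{|y|>1/16\}\le Ce^{-u/16}(e^{uy}+e^{-uy})$ for all $y$. Taking $y=U_{jl}/\lambda$ bounds the left side of (2) by $C_q\lambda^2e^{-u/32}$. This proves (2). □

3.2. *The exact rate and the exact number of moments.* Let $\mathcal M_q(s)$ be the class of laws with $\|A\|\le s$ and $\max_j\mathbf E|X_{1j}-\mu_j|^q\le1$. Put
$$\rho=\sqrt{\frac{\log(ep/s)}n}+\frac1n\Big(\frac{np}s\Big)^{2/q}.$$

THEOREM 2. *Let $q>2$, $n\ge3$ and $1\le s\le p$.*

(i) *For a sufficiently large absolute constant $C$, every thresholding rule at level $C\rho$ satisfies $\sup_{\mathcal M_q(s)}\mathbf E\|T(S)-\Sigma\|\le C_qs\rho$.*

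(ii) *Hard thresholding at any level in $[0,\infty]$, even one chosen from the data, satisfies $\sup_{\mathcal M_q(s)}\mathbf E\|T(S)-\Sigma\|\ge c_qs\min(1,\rho)$.*

(iii) *Every estimator satisfies $\sup_{\mathcal M_q(s)}\mathbf E\|\widehat\Sigma-\Sigma\|\ge c_qs\min\big(1,\sqrt{\log(ep/s)/n}\big)$.*

The level $\infty$ gives the estimator $0$, whose error is at most $s$. The worst-case error of optimally tuned hard thresholding is therefore of order exactly $s\min(1,\rho)$.

PROOF. At the level $\lambda=C\rho$, each of the three terms in Theorem 1 is at most $C_qs\lambda$. This proves (i).

For the lower bounds, put $k=\lfloor s\rfloor$ and $m=\lfloor p/k\rfloor$. Take independent variables $Y_1,\dots,Y_m$, repeat each of them $k$ times, and set the remaining coordinates to zero. Then $\|A\|=k$.

**Gaussian part of the proof.** Let the $Y_b$ be centered Gaussian. Under the null, all have variance $v_0$, where $v_0=v_0(q)$ is small enough for the moment condition. Under the alternative, one uniformly chosen variance is multiplied by $1+a$, where $a^2=\min\{1/2,\log(1+m)/n\}$. By (T8), the $\chi^2$-divergence of the mixture from the null is
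$$\frac{(1-a^2)^{-n/2}-1}m\le\frac{e^{na^2}-1}m\le1 .$$
The total variation distance is thus at most $1/2$. Every alternative covariance is at distance $kv_0a$ from the null covariance, and (iii) follows.

**Heavy-tailed part of the proof.** Fix $t\ge1$ and let $\pi_0=\min\{1/(8n),t^{-q}/2\}$. Let $Y_b$ be symmetric, with $Y_b^2=t^2$ with probability $\pi_0$ and $Y_b^2=1/8$ otherwise. Then $\mathbf E|Y_b|^q\le1$, and the variance $v$ satisfies $1/8\le v\le1/8+t^2/(8n)$.

With probability at least $\frac12\min(1,nm\pi_0)$, the sample of some $Y_b$ contains a value $\pm t$. Its empirical second moment then satisfies
$$M\ge\frac{n-1}{8n}+\frac{t^2}n .$$
Condition on all absolute values. Then $\mathbf E\bar Y_b^2=M/n$, so $\bar Y_b^2\le2M/n$ with probability at least $1/2$. On that event, both versions of the sample variance are at least
$$\frac{n-2}{n-1}M\ge\frac{n-2}{8n}+\frac{t^2}{2n}\ge v+\frac{t^2}{8n}.$$
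The corresponding $k\times k$ block of $S$ is constant. Hard thresholding either keeps the whole block or erases it. Whatever the level, therefore,
$$P\Big(\|T(S)-\Sigma\|\ge\frac k8\min(1,t^2/n)\Big)\ge c\min(1,nmt^{-q}).\tag{3}$$
Taking $t=(nm)^{1/q}$ and combining with (iii) proves (ii). □

We can now give the sharp form of the theorem of [9].

COROLLARY 1. *Let $p\asymp n$, $0\le\beta<1/2$ and $q>2$. Consider all sequences of laws with $\beta$-sparse covariance and uniformly bounded $q$th central moments.*

(a) *Some choice of levels makes hard thresholding consistent in probability for all these sequences if and only if*
$$q>2+\frac2{1-\beta}.$$

(b) *Some choice of levels makes it almost surely consistent for all these sequences, however the samples for different $n$ are coupled, if and only if*
$$q>2+\frac4{1-\beta}.$$

*If $q\ge6$ in* (a), *or $q\ge10$ in* (b), *then every level $n^{-\alpha}$ with $\beta<\alpha<1/2$ works.*

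PROOF. Rescale the data, and take $\lambda\asymp n^{-\alpha}$ with $\beta<\alpha<1/2$. By Fact 1, $b_\lambda(\Sigma)\to0$. By Theorem 1,
$$\mathbf ER=O\big(n^{1-(1-\alpha)(q/2-1)}\big).$$
For $\alpha$ close to $\beta$, this tends to zero under the condition in (a) and is summable under the condition in (b). If $q\ge6$, respectively $q\ge10$, the same is true for every $\alpha<1/2$. Markov's inequality and the Borel–Cantelli lemma give sufficiency.

For necessity, use (3) with $k=\lfloor p^\beta\rfloor$ and $t^2=n/k$. The error is at least $1/8$ with probability at least a constant times
$$\min\{1,\ n^{1-(1-\beta)(q/2-1)}\}.$$
If the condition in (a) fails, this does not tend to zero. If the condition in (b) fails, it is not summable, and the second Borel–Cantelli lemma applies to independent samples. □

REMARK 1. For $p\asymp n^\nu$ and $\nu\beta<1/2$, the same proof gives the exact conditions $q>2+2\nu/(1-\nu\beta)$ and $q>2+2(\nu+1)/(1-\nu\beta)$.

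3.3. *The boundary $\beta=1/2$.* The logarithm in Theorem 2(iii) was obtained from matrices with large eigenvalues. We now assume that the spectrum is bounded and consider two classes of laws.

- $\mathcal G(s)$ consists of the laws with $\|A\|\le s$ that are 1-Lipschitz images of a standard Gaussian vector of some dimension. It contains every Gaussian law with $\|A\|\le s$ and $\|\Sigma\|\le1$.
- $\mathcal S(s)$ consists of the laws with $\|A\|\le s$, $\|\Sigma\|\le1$ and $\mathbf E\exp\{(X_{1j}-\mu_j)^2/4\}\le2$ for every $j$.

Gaussian concentration gives $\mathcal G(s)\subset\mathcal S(s)$. Other constants in these definitions can be handled by rescaling. For a class $\mathcal P$, write $\mathfrak R(\mathcal P)=\inf_{\widehat\Sigma}\sup_{\mathcal P}\mathbf E\|\widehat\Sigma-\Sigma\|$ for the minimax risk, and put
$$\ell_1=\log(ep/s^2),\qquad\ell_2=\log(ep/s^2)+\log\log(ep).$$

THEOREM 3. *For all $n\ge2$ and $1\le s\le\sqrt p$, with absolute constants,*
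$$\mathfrak R(\mathcal G(s))\asymp\min\Big\{1,\ s\sqrt{\frac{\ell_1}n}\Big\},\qquad \mathfrak R(\mathcal S(s))\asymp\min\Big\{1,\ s\sqrt{\frac{\ell_2}n}\Big\}.$$
*For $s\ge\sqrt p$, we have $\mathfrak R(\mathcal G(s))\asymp\min\{1,\sqrt{p/n}\}$.*

*The lower bounds already hold for matrices with at most $s$ nonzero entries in each row and spectrum in $[1/4,1]$. For $\mathcal G(s)$ they hold for Gaussian data.*

COROLLARY 2. *Let $p\asymp n$ and $1\le s\le p$. The minimax risk tends to zero*

(a) *over $\mathcal M_6(s)$ if and only if $s^2\log n=o(n)$;*

(b) *over $\mathcal S(s)$ if and only if $s^2\log\log n=o(n)$;*

(c) *over $\mathcal G(s)$ if and only if $s^2=o(n)$.*

*In case* (a), *hard thresholding is consistent whenever any estimator is. This last statement is false if $6$ is replaced by any $q\in(4,6)$.*

PROOF. For $q=6$ we have $s\rho=s\sqrt{\log(ep/s)/n}+(s^2p/n^2)^{1/3}$, so Theorem 2 gives (a). For $q\in(4,6)$ and $s=p^\beta$ with $\beta<1/2$ close to $1/2$, hard thresholding fails by Theorem 2(ii), while the robust estimators of [1] are consistent (see Section 3.4). Parts (b) and (c) follow from Theorem 3, from monotonicity in $s$, and from $x\log(1/x)\to0$ as $x\to0$. □

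The upper bounds in Theorem 3 are attained by a smoothed hard threshold. Fix an odd $C^3$ function $\psi$ with $\psi=0$ on $[-1,1]$, $\psi(x)=x$ for $x\ge2$, and $0\le\psi(x)\le x$ for $x\ge0$. Put
$$f(x)=\lambda\psi(x/\lambda).$$
Near the boundary, many pure noise entries survive this threshold, and we must show that they cancel. The next result does so without any sparsity assumption; note that $\|A\|\le p$ always holds.

PROPOSITION 1. *Let $\mu=0$, $S=n^{-1}\sum_iX_iX_i^\top$, $W=S-\Sigma$ and $1\le s\le\sqrt p$. Suppose either that the law is in $\mathcal G(p)$ and $\ell=\ell_1$, or that it is in $\mathcal S(p)$ and $\ell=\ell_2$. There is an absolute constant $C_0$ such that, if $\lambda=\sqrt{C_0\ell/n}$ satisfies $s\lambda\le1$, then*
$$\mathbf E\|f(W)\|\le Cs\lambda,\qquad\mathbf E\|f(S)-\Sigma\|\le C\{b_\lambda(\Sigma)+s\lambda\}.$$

PROOF. The function $g(x)=x-f(x)$ is $C$-Lipschitz and bounded by $2\lambda$. Hence
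$$|f(\sigma+w)-\sigma-f(w)|=|g(w)-g(\sigma+w)|\le C(|\sigma|\wedge\lambda).$$
By (T1), the second assertion follows from the first.

**Preliminary reductions.** Put $\kappa=p/s^2$. Products of two coordinates are uniformly sub-exponential, and $\lambda\le1$. Let $\xi$ be a centered variable of this kind, and let $U$ be $1/n$ times a sum of at most $n$ independent such variables. By Bernstein's inequality, there is an absolute $c_1\in(0,1)$ such that $\varepsilon=e^{-c_1n\lambda^2}$ satisfies
$$P(|U|>\lambda/4)+\lambda^{-2}\mathbf EU^21\{|U|>\lambda/4\}+\mathbf E|\xi|^31\{|\xi|>n\lambda/2\}\le C\varepsilon.\tag{4}$$
We choose $C_0=20/c_1$. Then $n\lambda^2\ge1$ and $\varepsilon=e^{-20\ell}\le\kappa^{-20}$.

By (4), $\mathbf E\|f(W)\|_F\le Cp\lambda\sqrt\varepsilon$. This proves the result if $\kappa\ge p^{1/5}$, or if $p$ is below any fixed constant. We may therefore assume that $p$ is large and that
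$$\kappa\le p^{1/5},\qquad n\ge s^2\ge p^{4/5},\qquad p/n\le\kappa.\tag{5}$$

Let $L^2=32\log p$ and $\tilde X_{ij}=X_{ij}1\{|X_{ij}|\le L\}$. Put
$$\tilde S=\frac1n\sum_i\tilde X_i\tilde X_i^\top,\qquad\tilde\Sigma=\mathbf E\tilde S,\qquad\tilde W=\tilde S-\tilde\Sigma .$$
By Cauchy–Schwarz, $\mathbf E(X_{ij}X_{il}-\tilde X_{ij}\tilde X_{il})^2\le Cp^{-4}$. Consequently
$$\|\tilde\Sigma\|\le2,\qquad\mathbf E\|W-\tilde W\|_F^2\le C/(np^2).\tag{6}$$
The bound (4) also applies to the entries of $\tilde W$.

**The mean.** Fix $j,l$. Put $\xi_i=X_{ij}X_{il}-\sigma_{jl}$ and $U_i=n^{-1}(\sum_{a<i}\xi_a-\sum_{a>i}\xi_a)$. Since $f$ is odd, changing the signs one at a time gives
$$2\,\mathbf Ef(W_{jl})=\sum_i\mathbf E\big[f(U_i+\xi_i/n)-f(U_i-\xi_i/n)\big].$$
Expand each term around $U_i$. The linear term has mean zero, and the quadratic terms cancel. The remainder is at most
$$C\lambda^{-2}|\xi_i/n|^3\big(1\{|U_i|>\lambda/2\}+1\{|\xi_i|>n\lambda/2\}\big).$$
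By independence and (4), $|\mathbf Ef(W_{jl})|\le C\varepsilon/n$. Therefore
$$\|\mathbf Ef(W)\|\le Cp\varepsilon/n=C\kappa\varepsilon s^2/n\le Cs/\sqrt n.\tag{7}$$

**Counting the surviving entries.** Put $m=\lceil\log p\rceil$ and $\Lambda=\|\tilde S\|+2$. Each summand of $\tilde S$ has norm at most $\kappa L^2$. Integrating (T3) gives
$$\|\Lambda\|_{L^{2m}}\le C\kappa\log^2p.\tag{8}$$
Define
$$d=\max_j\#\{l:|\tilde W_{jl}|>\lambda/2\},\qquad N_j=\Big(\sum_l(|\tilde W_{jl}|-\lambda/4)_+^2\Big)^{1/2}.$$
Then $d\le16\lambda^{-2}\max_jN_j^2$. By (4), $\mathbf EN_j\le C\lambda\sqrt{p\varepsilon}$.

The quantity $N_j$ is the Euclidean distance from the $j$th row of $\tilde W$ to a cube. It is thus a convex 1-Lipschitz function of that row. Let $u$, with $|u|\le1$, be a subgradient at the observed row. Replacing $\tilde X_i$ by an independent copy $\tilde X_i'$ decreases $N_j$ by at most
$$\frac Ln\big(|\langle u,\tilde X_i\rangle|+|\langle u,\tilde X_i'\rangle|\big).$$
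So the quantity $\mathcal V^+$ in (T2) is at most $2L^2\Lambda/n$. By (T2) and (8),
$$\|(N_j-\mathbf EN_j)_+\|_{L^{4m}}\le C\sqrt{\kappa\log^4p/n}.$$
Taking the maximum over $j$ costs a factor $p^{1/(4m)}\le e^{1/4}$. Using (5), we obtain
$$\|d\|_{L^{2m}}\le CD,\qquad\text{where }D=p\varepsilon+p^{1/4}.\tag{9}$$
We also note that, by (5),
$$\kappa D\le\kappa^2\varepsilon s^2+p^{9/20},\qquad s^2\ge p^{4/5}.\tag{10}$$

**Fluctuations for sub-Gaussian coordinates.** Let $F=f(\tilde W)$ and $B=f'(\tilde W)$. Replacing $\tilde X_i$ by $\tilde X_i'$ changes each entry of $\tilde W$ by at most $2L^2/n$, which is at most $\lambda/2$ by (5). Taylor's formula gives
$$F^{(i)}-F=\frac1nB\circ(\tilde X_i'\tilde X_i'^\top)-\frac1nB\circ(\tilde X_i\tilde X_i^\top)+R_i .$$
The entries of $R_i$ are at most $CL^4/(n^2\lambda)$ in absolute value, and they vanish where $|\tilde W_{jl}|\le\lambda/2$. Hence $\|R_i\|\le CdL^4/(n^2\lambda)$.

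Let $x$ be a vector with $\max_j|x_j|\le L$, and let $D_x=\operatorname{diag}(x)$. Then
$$(B\circ xx^\top)^2=D_xBD_x^2BD_x\preceq L^2\,(B^2\circ xx^\top),$$
where the squares are matrix squares. The matrix $\mathcal V$ in (T2) therefore satisfies
$$\mathcal V\preceq\frac{CL^2}n\,B^2\circ(\tilde S+\tilde\Sigma)+\frac{CL^8d^2}{n^2}\,I .$$
The diagonal entries of $B^2$ are at most $Cd$. By Schur's inequality in (T1),
$$\|\mathcal V\|\le CL^2d\Lambda/n+CL^8d^2/n^2 .$$
By (8), (9) and $D\le2\kappa n$, the $L^m$ norm of the right side is at most $C\kappa D\log^4p/n$. Now (T2) gives
$$\mathbf E\|F-\mathbf EF\|\le C\sqrt{\kappa D\log^5p/n}.$$
Since $\ell=\ell_2$, we have $\kappa^2\varepsilon\log^5p\le1$. By (10), the last display is at most $Cs/\sqrt n$. Finally, $f$ is $C$-Lipschitz, so (6) allows us to replace $\tilde W$ by $W$. Together with (7), this proves the proposition for $\mathcal S(p)$.

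**Fluctuations for Lipschitz images.** Here no logarithm may be lost. As in [10], we use the argument of Maurey and Pisier. Write $X_i=\Phi(Z_i)$ with $Z_i$ standard Gaussian and $\Phi$ 1-Lipschitz. Let the $Z_i'$ be independent copies, and put
$$B=f'(W),\qquad G=\frac1n\sum_iX_i\,(d\Phi(Z_i)Z_i')^\top .$$
The derivative of $f(W)$ in the direction $Z'$ is $B\circ(G+G^\top)$. By (T4),
$$\mathbf E\|f(W)-\mathbf Ef(W)\|\le\pi\,\mathbf E\|B\circ G\|.$$

Given $Z$, the matrix $B$ is fixed and $G$ is centered Gaussian. For every matrix $Q$,
$$\operatorname{Var}\big(\operatorname{trace}(Q^\top G)\mid Z\big)\le\frac1{n^2}\sum_i|Q^\top X_i|^2\le\frac{\|S\|}n\|Q\|_F^2 .$$
We can therefore add to $G$ a conditionally independent centered Gaussian matrix so that the sum has i.i.d. $N(0,\|S\|/n)$ entries. Jensen's inequality and (T5) then give
$$\mathbf E\big[\|B\circ G\|\mid Z\big]\le C\sqrt{\|S\|/n}\,\big(\sqrt{d_0}+\sqrt{\log p}\big),$$
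where $d_0=\max_j\#\{l:|W_{jl}|>\lambda\}$.

We have $d_0\le d+4\lambda^{-2}\|W-\tilde W\|_F^2$, so $\mathbf Ed_0\le CD$ by (6) and (9). Also $\mathbf E\|S\|\le C\kappa$ by (T6). Cauchy–Schwarz and (10) yield
$$\mathbf E\|f(W)-\mathbf Ef(W)\|\le C\sqrt{\kappa D/n}\le Cs/\sqrt n .$$
Together with (7), this completes the proof. □

PROOF OF THEOREM 3. To remove the mean, pass to the vectors $(X_{2i}-X_{2i-1})/2$. Their law belongs to the same class and has covariance $\Sigma/2$. If $s\lambda\le1$, apply Proposition 1 and $b_\lambda\le s\lambda$. Otherwise use the estimator $0$. For $s\ge\sqrt p$, use either $0$ or the sample covariance together with (T6).

The lower bounds for $s\le\sqrt p$ are proved in Appendices A.1 and A.2. The bound for $s\ge\sqrt p$ follows by monotonicity. □

3.4. *Discussion.* The moment conditions of Corollary 1 describe the thresholded sample covariance, not all estimators. If the entries are first estimated robustly, as in [1], four moments give entrywise errors $O(\sqrt{\log p/n})$. By (1), thresholding such estimates has error $O(s\sqrt{\log p/n})$ with high probability. Since $\|\Sigma\|\le s$ and the failure probability can be made a large negative power of $p$, the same order holds in mean once an estimate of norm above $2s$ is replaced by $0$.

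Three questions are left open. First, Proposition 1 uses a smooth rule, and we have not proved it for the discontinuous hard threshold. Second, we have not determined $\mathfrak R(\mathcal S(s))$ for $s>\sqrt p$ when $p=o(n)$.

Third, the exactly sparse class of [6] requires every linear combination of the coordinates to be sub-Gaussian. After rescaling, it lies between the Gaussian class of our lower bound and $\mathcal S(s)$. Theorem 3 thus gives its minimax rate whenever $p/s^2\ge(\log p)^{\epsilon}$ for some fixed $\epsilon>0$. For the remaining $s\le\sqrt p$, a gap of at most $\sqrt{\log\log p}$ remains.

**4. Conclusion.** We have replaced the sufficient conditions of [9] by necessary and sufficient ones. When $p\asymp n$, six moments make hard thresholding consistent throughout the range $\beta<1/2$, and ten make it almost surely consistent. Neither number can be lowered. At the boundary, the largest estimable sparsity is $\sqrt{n/\log n}$, $\sqrt{n/\log\log n}$ or $\sqrt n$, according to what is assumed about the law. In each case it is reached by entrywise thresholding.

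## APPENDIX

**A.1. The Gaussian lower bound.** For $s<3$, use the Gaussian part of the proof of Theorem 2 with $k=1$ and $v_0=1/2$.

For $3\le s\le\sqrt p$ we use the prior of Cai and Zhou [6]. A direct bound on the $\chi^2$-divergence removes their restrictions on $(n,p,s)$. Put
$$m=\lfloor p/2\rfloor,\qquad k=\lfloor(s-1)/2\rfloor,\qquad a=\min\Big\{\frac1{4k},\ \sqrt{\frac{\log(1+m/(4k^2))}{4n}}\Big\}.$$
Then $s/5\le k\le m/2$.

Draw $(K_1,\dots,K_m)$ uniformly among the $m$-tuples of $k$-subsets of $\{1,\dots,m\}$ in which no element is used more than $2k$ times. Independently, draw $\gamma$ uniformly from $\{0,1\}^m$. Let $H_{jl}=\gamma_j1\{l\in K_j\}$, and let the data be centered Gaussian with
$$\Sigma=\begin{pmatrix}I&aH\\aH^\top&I\end{pmatrix}.$$
If $p$ is odd, add one independent coordinate of variance one. Each row has at most $2k+1\le s$ nonzero entries, and the spectrum lies in $[1/2,3/2]$. Multiplying $\Sigma$ by $2/3$ puts the law in $\mathcal G(s)$ and changes the risk by a constant factor.

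Fix $j$, and condition on $\gamma_{j'}$ and $K_{j'}$ for all $j'\ne j$. Let $J$ be the set of elements used fewer than $2k$ times by these other sets. Then $|J|\ge m/2$, and $K_j$ is uniform among the $k$-subsets of $J$. Let $P_0$ and $P_1$ be the conditional laws of the sample when $\gamma_j=0$ and $\gamma_j=1$. The law $P_0$ does not depend on $K_j$.

Let $\Gamma$ be the covariance of all coordinates other than the $j$th. The block of $\Gamma^{-1}$ indexed by the second group of $m$ coordinates is
$$Q=(I-a^2H_{-j}^\top H_{-j})^{-1},$$
where $H_{-j}$ is $H$ without its $j$th row. The matrix $a^2H_{-j}^\top H_{-j}$ has nonnegative entries and row sums at most $2a^2k^2\le1/8$. By the Neumann series, $Q$ has nonnegative entries and row sums at most $2$.

After whitening under $P_0$, the set $K$ perturbs the covariance by $e_jz_K^\top+z_Ke_j^\top$. Here $z_K\perp e_j$ and
$$\langle z_K,z_{K'}\rangle=a^2\mathbf 1_K^\top Q\mathbf 1_{K'}\in[0,1/8].$$
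The product of two such perturbations has at most two nonzero eigenvalues, both equal to $\langle z_K,z_{K'}\rangle$. By (T8), for independent copies $K,K'$ of $K_j$,
$$1+\chi^2(P_1,P_0)=\mathbf E\big(1-a^2\mathbf 1_K^\top Q\mathbf 1_{K'}\big)^{-n}\le\mathbf E\exp\big(2na^2\mathbf 1_K^\top Q\mathbf 1_{K'}\big).$$

Given $K$, the vector $w=Q\mathbf 1_K$ has entries in $[0,2]$ with sum at most $2k$. By convexity, $e^{2na^2w_l}-1\le\frac{w_l}2(e^{4na^2}-1)$. So (T7) bounds the last expectation by
$$\Big(1+\frac k{|J|}(e^{4na^2}-1)\Big)^k\le\exp\Big(\frac{2k^2}m(e^{4na^2}-1)\Big)\le e^{1/2}.$$
Hence $P_0$ and $P_1$ are within $1/2$ in total variation.

Given any estimator, let $\hat\theta_j$ be the sum of the $j$th row of its upper right block. The true value of this sum is $ak\gamma_j$. Applying $\widehat\Sigma-\Sigma$ to the indicator of the second group, and using Cauchy–Schwarz, gives
$$\|\widehat\Sigma-\Sigma\|\ge\frac1m\sum_j|\hat\theta_j-ak\gamma_j|.$$
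By the total variation bound, each summand has Bayes risk at least $ak/4$. Since $ak\ge c\min\{1,s\sqrt{\ell_1/n}\}$, the lower bound follows. □

**A.2. The iterated logarithm.** If $s\le p^{1/3}$ or $p$ is bounded, then $\ell_2\asymp\ell_1$ and A.1 suffices. So assume that $p$ is large and $p^{1/3}\le s\le\sqrt p$.

We perturb the uniform law on an orthogonal basis. This law is the classical example in which covariance estimation requires a logarithmic factor ([18], Section 5.6). Using a basis of characters keeps the covariance sparse and the coordinates bounded.

Let $N$ be the power of $2$ in $(p/2,p]$. Let $\mathbb G$ be the group $\{0,1\}^{\log_2N}$ under addition modulo $2$, with characters $\chi_j(g)=(-1)^{j\cdot g}$. Put $k=\lfloor s\rfloor-1$ and
$$a=\min\Big\{\frac1{2k},\ \sqrt{\frac1n\log\Big(1+\frac{(N-1)\log N}{4k^2}\Big)}\Big\}.$$
Draw $h\in\mathbb G$ and a $k$-subset $K$ of $\mathbb G\setminus\{0\}$, uniformly and independently. Given $(h,K)$, let $g_1,\dots,g_n$ be i.i.d. with density
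$$\varphi(g)=1+a\sum_{j\in K}\chi_j(g+h)$$
relative to the uniform law. The observations are
$$X_i=2^{-1/2}\eta_i\,(\chi_j(g_i))_{j\in\mathbb G},$$
where the $\eta_i$ are independent random signs. The remaining $p-N$ coordinates are independent and uniform on $\{\pm2^{-1/2}\}$.

On the first $N$ coordinates, orthogonality of characters gives
$$2\sigma_{jl}=1\{j=l\}+a\chi_{j+l}(h)1\{j+l\in K\},\qquad2\Sigma=\sum_g\varphi(g)u_gu_g^\top .$$
Here the vectors $u_g=N^{-1/2}(\chi_j(g))_j$ are orthonormal. Each row has at most $k+1\le s$ nonzero entries, and the spectrum lies in $[1/4,3/4]$. So the law belongs to $\mathcal S(s)$.

We first show that a good estimator recovers $h$. We have $\varphi(h)=1+ak$. For $g\ne h$, the average of $\chi_j(g+h)$ over $j\ne0$ is negative. By (T7) and a union bound,
$$\max_{g\ne h}\varphi(g)\le1+ak/2$$
except on an event of probability at most $Ne^{-k/8}\le1/8$. Outside that event, $\|\widehat\Sigma-\Sigma\|<ak/8$ implies that $h$ is the unique maximizer of $u_g^\top\widehat\Sigma u_g$.

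On the other hand, the sample carries too little information to recover $h$. Let $P_h$ be the law of $(g_1,\dots,g_n)$ given $h$, and let $P_*$ be the uniform law on $\mathbb G^n$. By orthogonality and (T7), with $K'$ an independent copy of $K$,
$$1+\chi^2(P_h,P_*)=\mathbf E(1+a^2|K\cap K'|)^n\le\exp\Big(\frac{k^2}{N-1}(e^{na^2}-1)\Big)\le N^{1/4}.$$
By Fano's inequality in (T8), every estimate of $h$ is wrong with probability at least $1/2$.

It follows that $\|\widehat\Sigma-\Sigma\|\ge ak/8$ with probability at least $3/8$. Since $ak\ge c\min\{1,s\sqrt{\ell_2/n}\}$, the proof is complete. □

**A.3. Standard results used in the proofs.**

(T1) If $|M_{jl}|\le N_{jl}$ for all $j,l$, then $\|M\|\le\|N\|$. The norm of a symmetric matrix is at most its largest absolute row sum. For positive semidefinite $M$ and $N$, Schur's inequality states that $\|M\circ N\|\le\|N\|\max_jM_{jj}$. See [12].

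(T2) Let $F$ be a bounded function of independent $X_1,\dots,X_n$, and let $F^{(i)}$ be its value when $X_i$ is replaced by an independent copy. If $F$ is a symmetric matrix, put $\mathcal V=\frac12\sum_i\mathbf E[(F-F^{(i)})^2\mid X]$. For integers $m\ge1$ ([14], Theorem 4.2),
$$\big(\mathbf E\operatorname{trace}(F-\mathbf EF)^{2m}\big)^{1/(2m)}\le\sqrt{4m-2}\,\big(\mathbf E\operatorname{trace}\mathcal V^m\big)^{1/(2m)}.$$
If $F$ is real, put $\mathcal V^+=\sum_i\mathbf E[(F-F^{(i)})_+^2\mid X]$. For $m\ge2$ ([4], Theorem 2),
$$\|(F-\mathbf EF)_+\|_{L^m}\le C\big(m\|\mathcal V^+\|_{L^{m/2}}\big)^{1/2}.$$

(T3) Let $M$ be a sum of independent positive semidefinite $p\times p$ matrices, each of norm at most $b$. Then $P(\|M\|\ge x)\le pe^{-x/b}$ for $x\ge e^2\|\mathbf EM\|$ ([17], Theorem 1.1).

(T4) Let $Z,Z'$ be independent standard Gaussian vectors, and let $F$ be a locally Lipschitz, integrable map into a finite-dimensional normed space. Then $\mathbf E\|F(Z)-\mathbf EF(Z)\|\le\frac\pi2\mathbf E\|dF(Z)Z'\|$ ([15], Theorem 2.2).

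(T5) Let $G$ be a $p\times p$ matrix with i.i.d. standard Gaussian entries, and let $B$ be deterministic and symmetric. Then ([2], Theorem 3.1)
$$\mathbf E\|B\circ G\|\le C\Big\{\max_j\Big(\sum_lB_{jl}^2\Big)^{1/2}+\max_{j,l}|B_{jl}|\sqrt{\log p}\Big\}.$$

(T6) Suppose that $\mathbf Ee^{\langle u,X_1\rangle}\le e^{|u|^2/2}$ for all $u$, as is the case for centered laws in $\mathcal G(p)$. Then $\mathbf E\|n^{-1}\sum_iX_iX_i^\top-\Sigma\|\le C(\sqrt{p/n}+p/n)$ ([19], Theorem 6.5).

(T7) The moment generating function of a sum sampled without replacement is at most that of the sum sampled with replacement. In particular, a sum of $k$ terms sampled in this way from a population in $[-1,1]$ with nonpositive mean exceeds $k/2$ with probability at most $e^{-k/8}$ [11].

(T8) Total variation distance is at most $\frac12\sqrt{\chi^2}$. If $h$ is uniform on $N$ points and $1+\chi^2(P_h,P_*)\le e^I$ for every $h$, then every estimate of $h$ errs with probability at least $1-(I+\log2)/\log N$ ([19], Chapter 15). Finally, let $p_0,p_1,p_2$ be centered Gaussian densities with covariances $I$, $I+\Delta_1$ and $I+\Delta_2$, where $\|\Delta_1\|,\|\Delta_2\|<1$. Direct integration gives $\int p_1p_2/p_0=\det(I-\Delta_1\Delta_2)^{-1/2}$.
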